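\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\g}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ac}{\mathfrak{A}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}

\begin{document}

\title{Kirchhoff wave models with strong nonlinear damping\\
and sources of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the strongly damped Kirchhoff equation in a bounded domain of $\R^d$,
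$d\ge5$, the theory of well-posedness and attractors has been limited by the
growth exponent $p_{**}=(d+4)/(d-4)$ of the source. We go beyond this exponent.
With no upper bound on the source, we prove that every weak solution satisfies
the energy identity and that, for positive stiffness, a compact global attractor
attracts all weak solutions in the strong topology of the energy space. Under an
integrability condition on the external force, this attractor is bounded in
$H^2\times H^1$ and has finite fractal dimension. For sources of power growth the
condition is void when $d\le8$. For every power $p\ge p_{**}$ we also prove global
well-posedness for large data in the scaling-critical Lebesgue spaces. For sources
of arbitrary growth we prove it for bounded data. In both cases uniqueness holds
for generic data of finite energy. The proofs rest on a truncation which does not
depend on time and on an energy estimate with superharmonic weights.
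\end{abstract}

\section{Introduction}

Let $\Om\subset\R^d$, $d\ge3$, be a bounded domain with smooth boundary, let
$h\in L_2(\Om)$, and write $\|\cdot\|$ for the norm of $L_2(\Om)$. This paper is
about the problem
\begin{equation}\label{main}
\left\{\begin{array}{l}
u_{tt}-\sigma(\|\g u\|^2)\Delta u_t-\phi(\|\g u\|^2)\Delta u+f(u)=h(x),
\quad x\in\Om,\ t>0,\\[2mm]
u|_{\partial\Om}=0,\quad u(0)=u_0,\quad u_t(0)=u_1 .
\end{array}\right.
\end{equation}
For supercritical sources with $f'(u)\sim|u|^{p-1}$, Chueshov \cite{Chu} proved
that \eqref{main} is well posed in the energy space and has a finite-dimensional
attractor, provided that
\[
p<p_{**}=\frac{d+4}{(d-4)_+}.
\]
He left open how to avoid this restriction \cite[Remark 2.6]{Chu}. The
restriction has a structural origin. The principal part
$u_{tt}-\Delta u_t+|u|^{p-1}u=0$ is invariant under the scaling
\begin{equation}\label{scaling}
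u(x,t)\mapsto\lambda^{4/(p-1)}u(\lambda x,\lambda^2t),
\end{equation}
and its energy is invariant exactly when $p=p_{**}$. For larger $p$ the energy
alone does not control small scales. Our aim is to treat all $p$, and also sources
which grow faster than any power. The standing hypotheses are as follows.

\begin{assumption}\label{A1}
{\bf (i)} $\sigma,\phi\in C^1(\R_+)$ and $\sigma>0$. The primitives
$\Sigma(s)=\int_0^s\sigma$ and $\Phi(s)=\int_0^s\phi$ satisfy, for some
$\eta_0,a_1,a_2\ge0$,
\begin{equation}\label{coef}
\lim_{s\to+\infty}[\Phi(s)+\eta_0\Sigma(s)]=+\infty,\qquad
s\phi(s)+a_1\Sigma(s)\ge-a_2\quad(s\ge0).
\end{equation}
{\bf (ii)} $f\in C^1(\R)$, $f(0)=0$, and for some $p>1$, $c_0>0$, $c_1\ge0$,
\begin{equation}\label{lower}
f'(s)\ge c_0|s|^{p-1}-c_1,\quad s\in\R .
\end{equation}
\end{assumption}

These are the hypotheses of the supercritical case of \cite{Chu}, with the
restrictions on $p$ and the upper bound for $f'$ deleted. For uniqueness and for
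the dimension of the attractor we add one of two conditions. The first concerns
power growth and the second concerns general growth.

\begin{assumption}\label{A2}
$h\in L_q(\Om)$, and one of the following holds:
\begin{enumerate}
\item[{\bf (P)}] $d\ge5$, $p\ge p_{**}$, $f'(s)\le c_2(1+|s|^{p-1})$, and
$q=\dfrac{d(p-1)}{4p}$;
\item[{\bf (G)}] $\phi\ge0$ and $\dfrac{d(p+1)}{2p}<q<\infty$.
\end{enumerate}
In both cases we put $m=qp/(p+1)$.
\end{assumption}

\begin{remark}
{\bf (1)} In case (P) we have $q\le2$ if $d\le8$, and also if $d\ge9$ and
$p\le d/(d-8)$. Nothing more than $h\in L_2(\Om)$ is then required. In any
dimension, $h\in L_{d/4}(\Om)$ is enough for all $p$.

{\bf (2)} In case (P) we have $m=\frac{d(p-1)}{4(p+1)}\in[1,d/4)$, and $m=1$
exactly when $p=p_{**}$. In case (G) we have $m>d/2$.

{\bf (3)} Case (G) admits, for example, $f(u)=\sinh u$ and $f(u)=ue^{u^2}$ in
every dimension $d\ge3$, with any $q>d/2$.
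\end{remark}

We first recall what is known. For the semilinear equation ($\sigma$ and $\phi$
positive constants), attractors for growth up to $(d+2)/(d-2)$ were constructed
in \cite{CaCh}; see \cite{PZ} for their regularity. When $d\le3$, the embedding
$H^2\subset L_\infty$ gives a theory of strong solutions with no restriction on
the growth exponent \cite{Webb,PZ,KZ2}. Exponential nonlinearities in the plane
are studied in \cite{Kh}. Kalantarov and Zelik \cite{KZ} treated energy solutions
for all powers when $d=3$, by estimating the difference of two solutions in
$H^1_0\times H^{-1}$. Chueshov \cite{Chu} carried this method over to
\eqref{main} in all dimensions. It uses the embedding $H^2\subset L_{p+1}$, which
is where $p_{**}$ enters. The attractor of \cite{Chu} attracts in a partially
strong topology, and Ding, Yang and Li \cite{DYL} showed that it attracts in the
strong one. Non-autonomous versions are considered in \cite{LY,YQMH}, and
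structural damping in \cite{CDY}. These works do not go past $p_{**}$, and we know
of no earlier result on uniqueness for large data or on finite-dimensional
attractors for $p>p_{**}$, even in the semilinear case.

Our first result, Theorem~\ref{th:wp}, states that (a) weak solutions exist for
all data of finite energy, and every weak solution is strongly continuous and
satisfies the energy identity; (b) in case (P) the weak solution is unique if the
data lie, in addition, in $L_{d(p-1)/4}\times L_{2m}$, which is the Lebesgue space
invariant under \eqref{scaling}; (c) in case (G) it is unique, and bounded on
finite time intervals, if $u_0\in L_\infty$ and $u_1\in L_k$ with $k>d$; (d) in
both cases it is unique for a dense $G_\delta$ set of data in the energy space. No
smallness is assumed. For $p=p_{**}$, statement (b) covers the whole energy
space. Proposition~\ref{pr:sharp} shows that the accompanying Lipschitz estimate
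fails below the critical integrability. In particular \cite[Theorem 2.2]{Chu} does
not remain true word for word when $p>p_{**}$.

Our main result, Theorem~\ref{th:attr}, removes the restriction $p<p_{**}$ from
the attractor theorems \cite[Theorems 3.11 and 3.13]{Chu} and from their
improvement in \cite{DYL}. The attractor attracts \emph{all} weak solutions in the
strong topology, uniformly on bounded sets of the energy space. Its existence
requires only $h\in L_2(\Om)$. Its regularity and finite dimension are proved
under Assumption~\ref{A2}. Two questions are not settled here: uniqueness for
\emph{every} datum of finite energy when $p>p_{**}$, and finite dimension without
Assumption~\ref{A2}.

There are two new ingredients. The first is the observation that the norm of
$t\mapsto u(x,t)$ in $H^1(0,T)$ is an $H^1$ function of $x$. Cutting off its large
values gives a multiplier which does not depend on time and on whose support $u$
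is bounded. This yields a local energy identity for all weak solutions. The second
is the use of superharmonic weights in that identity. To see why they help, take
$\sigma=1$, $\phi=h=0$, and let $F\ge0$ be a primitive of $f$. Formally
\[
\partial_t\left[\tfrac12u_t^2+F(u)\right]-\tfrac12\Delta(u_t^2)=-|\g u_t|^2,
\quad\mbox{so that}\quad
-\Delta\int_0^tu_t^2\,d\tau\le u_1^2+2F(u_0).
\]
The maximum principle then bounds $\int_0^tu_t^2d\tau$, and hence $u$, pointwise,
whatever the growth of $f$. Integrating a balance law in time in this way is a
familiar device for reaction--diffusion systems with control of mass
\cite{Pierre}. The other tools are borrowed. The basic a priori estimate is that
of \cite{Chu}. The multipliers for the difference of two solutions and the
smoothing argument come from \cite{KZ,Chu}. We handle non-uniqueness and
compactness in the manner of Ball \cite{Ball97,Ball04}, and the dimension by the
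quasi-stability method of Chueshov and Lasiecka \cite{CL}.

Section~\ref{s2} contains the results on well-posedness. Section~\ref{s3} is
devoted to the attractor.

\section{Well-posedness}\label{s2}

Function spaces are taken over $\Om$ unless another set is indicated, and
$(\cdot,\cdot)$ is the integral of a product over $\Om$. Let $\cA=-\Delta$ with
domain $D(\cA)=H^2\cap H^1_0$. Let $\{e_j\}$ be an orthonormal basis of its
eigenfunctions, with eigenvalues $\lambda_1\le\lambda_2\le\dots$, and let $P_N$ be
the projector onto the span of $e_1,\dots,e_N$. We put
$\|w\|_{-1}=\|\cA^{-1/2}w\|$.

Let $F$ be the primitive of $f$ with $\min F=1$, and let $h_*=1+|h|^{1+1/p}$.
From \eqref{lower}, the monotonicity of $f(s)+c_1s$ and Young's inequality we get,
for every $\eps>0$,
\begin{equation}\label{F}
|s|^{p+1}\le CF(s),\qquad F(s)\le2sf(s)+C,\qquad
s^2+|hs|\le\eps F(s)+C_\eps h_* .
\end{equation}
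In particular $sf(s)\ge-C$. The energy space is
\[
\cH=\{y=(u_0;u_1)\in H^1_0\times L_2:\ F(u_0)\in L_1\},
\]
with the complete metric
$\|\g(u_0-\tilde u_0)\|+\|u_1-\tilde u_1\|+\|F(u_0)-F(\tilde u_0)\|_{L_1}$.
If $f'(s)\le c_2(1+|s|^{p-1})$, this is the space
$[H^1_0\cap L_{p+1}]\times L_2$ of \cite{Chu}, with the same strong topology and
the same bounded sets. By truncation and smoothing, $C_0^\infty\times C_0^\infty$
is dense in $\cH$. The eigenfunction expansion of a test function converges in
$H^1_0\cap L_\infty$, so pairs of finite combinations of the $e_j$ are dense as
well. We write
\[
E(y)=u_1^2+F(u_0),\qquad
\cE(y)=\tfrac12\|u_1\|^2+\tfrac12\Phi(\|\g u_0\|^2)+\int_\Om[F(u_0)-hu_0]\,dx .
\]
Thus $E(y)$ is a function of $x$, and $\cE(y)$ is the energy. We shall use the
following criterion:
\begin{equation}\label{crit}
u_0^n\to u_0\mbox{ in }H^1_0,\quad u_1^n\rightharpoonup u_1\mbox{ in }L_2,\quad
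\limsup\cE(y^n)\le\cE(y)\quad\Longrightarrow\quad y^n\to y\mbox{ in }\cH .
\end{equation}
Indeed, $\|u_1\|^2$ and $\int F(u_0)$ are both lower semicontinuous along such a
sequence. Hence each of them converges, and Scheff\'e's lemma applies to
$F(u_0^n)$.

\begin{definition}
Let $Q=\Om\times(0,T)$. A \emph{weak solution} on $[0,T]$ is a distributional
solution of \eqref{main} such that
\begin{equation}\label{class}
u\in H^1(0,T;H^1_0),\quad u_t\in L_\infty(0,T;L_2),\quad
F(u)\in L_\infty(0,T;L_1),\quad uf(u)\in L_1(Q).
\end{equation}
On an unbounded interval we require this on each compact subinterval.
\end{definition}

For sources of power growth the last condition in \eqref{class} follows from the
others, and we recover \cite[Definition 2.1]{Chu}. No energy inequality is
assumed. Note that $f(u)\in L_1(Q)$, so by the equation $u_t$ is weakly continuous
in $L_2$. By Fatou's lemma, $y(t)=(u(t);u_t(t))$ lies in a bounded subset of $\cH$
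for all $t\in[0,T]$.

To describe the data for which we prove uniqueness, put, for $g\ge0$ and
$0<r\le1$,
\[
I_r[g]=\sup_{\dist(\xi,\Om)\le1}\ \int_\Om
\frac{g(x)\,dx}{(r^2+|x-\xi|^2)^{(d-2)/2}} .
\]
H\"older's inequality gives $I_r[g]\le Cr^{2-d/k}\|g\|_{L_k}$ for $1\le k<d/2$,
and $I_r[g]\le C\|g\|_{L_k}$ for $k>d/2$. Since bounded functions are dense in
$L_m$, it follows that for $g\in L_m$, and in particular for $g=h_*$,
\begin{equation}\label{Ih}
\lim_{r\to0}r^{d/m-2}I_r[g]=0\ \mbox{ in case (P)},\qquad
\sup_rI_r[g]<\infty\ \mbox{ in case (G)}.
\end{equation}

\begin{definition}
Under Assumption~\ref{A2}, a bounded set $B\subset\cH$ is called \emph{regular} if
\begin{align*}
&\lim_{r\to0}\ \sup_{y\in B}\ r^{d/m-2}I_r[E(y)]=0&&\mbox{in case (P)},\\
&\sup_{y\in B}\Big(\|u_0\|_{L_\infty}+\sup_rI_r[E(y)]\Big)<\infty
&&\mbox{in case (G)}.
\end{align*}
The union of all regular sets is denoted by $\cH_{\rm reg}$.
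\end{definition}

In case (P), $\cH_{\rm reg}$ contains $\cH\cap(L_{d(p-1)/4}\times L_{2m})$, and
it equals $\cH$ if $p=p_{**}$. In case (G) it contains
$(H^1_0\cap L_\infty)\times L_k$ for every $k>d$.

\begin{theorem}[Well-posedness]\label{th:wp}
Let Assumption~\ref{A1} hold.
\begin{enumerate}
\item[{\bf 1.}] For all initial data in $\cH$, problem \eqref{main} has a weak
solution on $\R_+$. For every weak solution, $t\mapsto y(t)$ is continuous in
$\cH$ and
\begin{equation}\label{energy}
\cE(y(t))+\int_s^t\sigma(\|\g u\|^2)\|\g u_t\|^2d\tau=\cE(y(s)),\quad t\ge s\ge0 .
\end{equation}
If $y(0)$ belongs to a bounded set $B\subset\cH$, then
\begin{equation}\label{apriori}
\sup_{[0,T]}\Big[\|\g u\|^2+\|E(y)\|_{L_1}\Big]
+\int_0^T\Big[\|\g u_t\|^2+\|uf(u)\|_{L_1}\Big]dt\le C_{B,T}.
\end{equation}
\end{enumerate}
Suppose also that Assumption~\ref{A2} holds, and let $B$ be a regular set.
\begin{enumerate}
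\item[{\bf 2.}] The values $y(t)$, $0\le t\le T$, of all weak solutions starting
in $B$ form a regular set. The difference $z$ of any two of these solutions
satisfies
\begin{equation}\label{lip}
\sup_{[0,T]}\Big[\|\g z\|^2+\|z_t\|_{-1}^2\Big]+\int_0^T\|z_t\|^2dt
\le C_{B,T}\Big[\|\g z(0)\|^2+\|z_t(0)\|_{-1}^2\Big].
\end{equation}
In particular, data in $\cH_{\rm reg}$ have exactly one weak solution.
\item[{\bf 3.}] Solutions starting in $B$ satisfy
\begin{equation}\label{smooth}
\operatorname*{ess\,sup}_{0<t<T}\ t^{2d}\Big[\|\g u_t\|^2+\|u_{tt}\|_{-1}^2\Big]
+\int_0^Tt^{2d}\|u_{tt}\|^2dt\le C_{B,T}.
\end{equation}
\item[{\bf 4.}] The data which have exactly one weak solution form a dense
$G_\delta$ subset of $\cH$. If $y(0)$ is in this subset and $u^n$ are weak
solutions with $y^n(0)\to y(0)$ in $\cH$, then $y^n(t)\to y(t)$ in $\cH$ for all
$t\ge0$.
\end{enumerate}
\end{theorem}

The proof is divided into four lemmas. Along a given solution we abbreviate
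$\sigma(\|\g u(t)\|^2)$ and $\phi(\|\g u(t)\|^2)$ to $\sigma$ and $\phi$.

\subsubsection*{Proof of part 1}

\begin{lemma}[Local identities]\label{le:id}
Let $u$ satisfy \eqref{class}, and let
$u_{tt}-\operatorname{div}G+f(u)=h$ in distributions, where $G\in L_2(Q)^d$. Then
for all $\rho\in C^1(\overline\Om)$ and $0\le s\le t\le T$,
\begin{gather}
\int_\Om\left[\tfrac12u_t^2+F(u)-hu\right]\rho\,dx\,\Big|_s^t
+\int_s^t(G,\g(\rho u_t))\,d\tau=0,\label{id1}\\
(u_t,\rho u)\Big|_s^t+\int_s^t
\left[(G,\g(\rho u))+(f(u)-h,\rho u)-(u_t,\rho u_t)\right]d\tau=0.\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the truncation.} Put
\[
M(x)=\Big(u(x,0)^2+\int_0^Tu_t(x,t)^2dt\Big)^{1/2}.
\]
Expanding $u_t$ in an orthonormal basis of $L_2(0,T)$, we can write
$M^2=\sum_jb_j^2$ with $\sum_j\|b_j\|_{H^1}^2<\infty$. The square roots of the
partial sums have gradients bounded pointwise by $(\sum_j|\g b_j|^2)^{1/2}$.
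Hence $M\in H^1$. Also $|u(x,t)|\le(1+\sqrt T)M(x)$. Let
\[
\chi_k=\min\{1,(2-M/k)_+\},\qquad \Om_k=\{M<2k\}.
\]
Then $\chi_k\in H^1$, $\chi_k=0$ outside $\Om_k$, $\chi_k\uparrow1$ almost
everywhere, and
\begin{equation}\label{cut}
\|M\g\chi_k\|^2\le4\int_{\{M>k\}}|\g M|^2dx\to0\quad\mbox{as }k\to\infty .
\end{equation}
The functions $u$ and $f(u)$ are bounded on $\Om_k\times(0,T)$. If
$\psi\in H^1_0$ and $|\psi|\le CM$, then $\chi_k\psi\in H^1_0\cap L_\infty$ and
the product rule holds, because truncating $\psi$ at the levels $\pm2Ck$ does not
change the product.

\emph{Step 2: the identities with $\chi_k\rho$ in place of $\rho$.} Fix $k$. We
regularize in time in the classical way (cf.\ \cite{Strauss}). Extend $w=u_t$
evenly, and $G$ and $g=h-f(u)$ oddly, to $2T$-periodic functions of $t$. For
$\psi\in H^1_0\cap L_\infty$, the function $(w,\psi)$ is locally absolutely
continuous on $\R$ with derivative $(g,\psi)-(G,\g\psi)$. This follows by
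approximating $\psi$ in $H^1_0$ by uniformly bounded test functions. Denoting
mollification in $t$ by a superscript, we obtain for all $t$
\begin{equation}\label{moll}
(w^\eps_t,\psi)+(G^\eps,\g\psi)=(g^\eps,\psi),\quad\psi\in H^1_0\cap L_\infty .
\end{equation}
We have $|w^\eps(x,t)|\le C_\eps M(x)$ and
$\|w^\eps(x,\cdot)\|_{L_2(0,T)}\le2M(x)$. The first bound makes
$\chi_kw^\eps(t)$ admissible in \eqref{moll}. The second, together with
$M\g\chi_k\in L_2$ and dominated convergence, gives
$w^\eps\g\chi_k\to w\g\chi_k$ in $L_2(Q)$. Thus, as $\eps\to0$,
\[
\chi_kw^\eps\to\chi_kw\mbox{ in }L_2(0,T;H^1_0),\quad
G^\eps\to G\mbox{ in }L_2(Q),\quad g^\eps\to g\mbox{ in }L_2(\Om_k\times(0,T)).
\]
Subtract the equations \eqref{moll} for $\eps$ and $\delta$, and take
$\psi=\chi_k(w^\eps-w^\delta)$. We find that the derivative of
$\|\chi_k^{1/2}(w^\eps-w^\delta)\|^2$ tends to zero in $L_1(0,T)$ as
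$\eps,\delta\to0$. So does the function itself, and hence it tends to zero
uniformly. Since $w$ is weakly continuous, it follows that
$\chi_k^{1/2}w^\eps(t)\to\chi_k^{1/2}w(t)$ in $L_2$ for \emph{every} $t\in[0,T]$.

Now take $\psi=\chi_k\rho w^\eps$ in \eqref{moll}, integrate over $(s,t)$ and let
$\eps\to0$. Since $\int_s^tf(u)u_t\,d\tau=F(u)|_s^t$ for almost every $x$, we get
\eqref{id1} with the weight $\chi_k\rho$. The choice $\psi=\chi_k\rho u$ and an
integration by parts in time give \eqref{id2} with this weight.

\emph{Step 3.} Let $k\to\infty$. The terms containing $\g\chi_k$ are bounded by
$C\|G\|_{L_2(Q)}\|M\g\chi_k\|$, which tends to zero by \eqref{cut}. The other
terms converge by dominated convergence.
\end{proof}

For a weak solution take $G=\sigma\g u_t+\phi\g u$ and $\rho=1$. Then \eqref{id1}
is \eqref{energy}, and \eqref{crit} shows that $y(t)$ is continuous in $\cH$.
Identity \eqref{id2} becomes
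\begin{equation}\label{virial}
\frac d{dt}(u,u_t)+\frac\sigma2\frac d{dt}\|\g u\|^2+\phi\|\g u\|^2+(f(u),u)
=\|u_t\|^2+(h,u).
\end{equation}
Following \cite{Chu}, let
$\cW=\cE(y)+(\eta_0+1)[(u,u_t)+\frac12\Sigma(\|\g u\|^2)]+K$. By \eqref{coef} and
\eqref{F}, for a large constant $K$,
\[
\cW\ge1+\tfrac14\|E(y)\|_{L_1}+\tfrac12\Sigma(\|\g u\|^2)
+\tfrac12\left|(\Phi+\eta_0\Sigma)(\|\g u\|^2)\right| .
\]
By \eqref{energy}, \eqref{virial} and \eqref{coef},
$\cW'+\sigma\|\g u_t\|^2+\|uf(u)\|_{L_1}\le C\cW$. Gronwall's lemma and
\eqref{coef} bound $\|\g u\|$ on $[0,T]$. Hence $\sigma$ is bounded away from
zero there, and \eqref{apriori} follows.

The Galerkin approximations in the basis $\{e_j\}$ also satisfy \eqref{energy}
and \eqref{virial}. They therefore exist globally and obey \eqref{apriori}.

\begin{lemma}[Compactness]\label{le:comp}
Let Assumption~\ref{A1} hold, and consider either of the following situations.
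\begin{enumerate}
\item[{\bf (a)}] $J=\R_+$; the $u^n$ are weak solutions on $J$, or Galerkin
approximations of orders tending to infinity; and $y^n(0)$ converges in $\cH$.
\item[{\bf (b)}] $J=\R$ and $\phi>0$; the $u^n$ are weak solutions on
$[-T_n,\infty)$ with $T_n\to\infty$; and all values $y^n(t)$ lie in one bounded
subset of $\cH$.
\end{enumerate}
Then there is a weak solution $u$ on $J$ such that, along a subsequence,
$y^n(t)\to y(t)$ in $\cH$ for every $t\in J$, and $u^n(t)\to u(t)$ in $L_2$
locally uniformly in $t$.
\end{lemma}

\begin{proof}
The bound \eqref{apriori} holds uniformly in $n$ on each $[a,b]\subset J$. Write
$Q=\Om\times(a,b)$. After a diagonal extraction we may assume, for every such
interval, that $u^n\to u$ weakly in $H^1(a,b;H^1_0)$, strongly in $C([a,b];L_2)$
and almost everywhere. We may also assume that $\|\g u^n(t)\|^2\to\alpha(t)$
uniformly and weakly in $H^1(a,b)$.

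The inequality $|f(s)|\le K^{-1}|sf(s)|+\max_{[-K,K]}|f|$ shows that the
functions $f(u^n)$ are equi-integrable. So $f(u^n)\to f(u)$ in $L_1(Q)$. By the
equation, the functions $(u^n_t,e_j)$ are then equicontinuous for each $j$. With
\eqref{apriori} this gives $u^n_t(t)\rightharpoonup u_t(t)$ in $L_2$ for each $t$,
and $u^n_t\to u_t$ in $L_2(Q)$. By Fatou's lemma $u$ satisfies \eqref{class}. It
solves the equation with the coefficients $\bar\sigma=\sigma(\alpha(t))$ and
$\bar\phi=\phi(\alpha(t))$. By Lemma~\ref{le:id} it satisfies \eqref{virial} with
these coefficients.

We claim that $D(t)=\alpha(t)-\|\g u(t)\|^2\ge0$ vanishes. Let $\sigma_n,\phi_n$
be the coefficients along $u^n$, and put
$\mu_n(t)=\exp(2\int_a^t\phi_n/\sigma_n)$ and $\beta_n=2\mu_n/\sigma_n$. Define
$\mu$ and $\beta$ in the same way from $\bar\sigma$ and $\bar\phi$. Then
$\beta_n\to\beta$ uniformly and weakly in $H^1(a,b)$. Multiplying \eqref{virial}
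by $\beta_n$, we get
\begin{multline*}
\mu_n\|\g u^n\|^2\Big|_a^t+\int_a^t\beta_n(f(u^n),u^n)\,d\tau\\
=-\beta_n(u^n,u^n_t)\Big|_a^t+\int_a^t
\left[\beta_n'(u^n,u^n_t)+\beta_n\|u^n_t\|^2+\beta_n(h,u^n)\right]d\tau .
\end{multline*}
The same identity holds for $u,\mu,\beta$, and the right-hand sides converge. The
negative part of $u^nf(u^n)-uf(u)$ is dominated by $uf(u)+C$, so it tends to zero
in $L_1(Q)$. Subtracting the two identities we therefore obtain
\begin{equation}\label{defect}
\mu(t)D(t)+\lim_{n\to\infty}\int_a^t\beta\,\|u^nf(u^n)-uf(u)\|_{L_1}d\tau=D(a).
\end{equation}
In case (a) take $a=0$, where $D(0)=0$. In case (b), $D$ is bounded and
$\bar\phi/\bar\sigma$ has a positive lower bound. We divide \eqref{defect} by
$\mu(t)$, note that $\beta(\tau)/\mu(t)$ does not depend on $a$, and let
$a\to-\infty$. In both cases we find that $D\equiv0$ and that
$u^nf(u^n)\to uf(u)$ in $L_1(Q)$.

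Thus $u$ is a weak solution of \eqref{main}, and $u^n(t)\to u(t)$ in $H^1_0$ for
each $t$. By \eqref{F} and Vitali's theorem, $F(u^n)\to F(u)$ in $L_1(Q)$. Hence
$\cE(y^n)\to\cE(y)$ in $L_1(a,b)$. The energies are nonincreasing, so for $t$
interior to $J$ and small $\delta>0$,
\[
\limsup_{n\to\infty}\cE(y^n(t))\le\frac1\delta\int_{t-\delta}^t\cE(y(\tau))\,d\tau .
\]
By \eqref{energy} the right-hand side tends to $\cE(y(t))$ as $\delta\to0$. It
remains to apply \eqref{crit}.
\end{proof}

Lemma~\ref{le:comp}(a), applied to Galerkin approximations, gives existence and
completes the proof of part 1. Since $y(t)$ is continuous, weak solutions can be
concatenated. In particular, each of them extends to $\R_+$.

\subsubsection*{Proof of part 2}

For $0<r\le1$ and $\dist(\xi,\Om)\le1$ put
\[
\langle x\rangle=(r^2+|x-\xi|^2)^{1/2},\qquad
\rho(x)=\langle x\rangle^{2-d}+\langle x\rangle^{5/2-d},\qquad
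\Om_{\xi,r}=\{x\in\Om:|x-\xi|<r\}.
\]
\emph{All constants below are independent of $\xi$ and $r$.} On $\Om$ we have
$\langle x\rangle^{2-d}\le\rho\le C\langle x\rangle^{2-d}$. The formula
$-\Delta\langle x\rangle^{-k}
=k\,[(d-2-k)|x-\xi|^2+dr^2]\,\langle x\rangle^{-k-4}$ gives
\[
-\Delta\rho\ge d(d-2)r^2\langle x\rangle^{-d-2}
+\tfrac12\left(d-\tfrac52\right)\langle x\rangle^{1/2-d}.
\]
The last term exceeds any given multiple of $\rho$ where $\langle x\rangle$ is
small enough. Hence for every $K\ge0$ there is $C_K$, with $C_0=0$, such that
\begin{equation}\label{super}
-\Delta\rho\ge c\,r^{-d}\mathbf 1_{\Om_{\xi,r}}+K\rho-C_K\quad\mbox{in }\Om,
\qquad c=c(d)>0 .
\end{equation}

Consider a weak solution with values in a bounded subset of $\cH$, and put
\[
\kappa(t)=\phi/\sigma,\qquad v=u_t+\kappa u .
\]
Then $|\kappa|\le C$, $|\kappa'|\le C\|\g u_t\|$, and $G=\sigma\g v$ in
Lemma~\ref{le:id}. Moreover,
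\begin{equation}\label{ode}
u(t)=e^{-\int_s^t\kappa}\,u(s)+\int_s^te^{-\int_\tau^t\kappa}\,v(\tau)\,d\tau .
\end{equation}
Define
\[
Y(t)=\int_\Om\left[\tfrac12u_t^2+\kappa uu_t+F(u)-hu+K_0h_*\right]\rho\,dx .
\]
By \eqref{F} we can fix $K_0$, depending on the bound for $\kappa$, so that
\begin{equation}\label{Yeq}
\tfrac14\int_\Om(E(y)+h_*)\rho\,dx\le Y\le C\int_\Om(E(y)+h_*)\rho\,dx .
\end{equation}
Differentiate \eqref{id1} and \eqref{id2}, multiply the second by $\kappa$, and
add. Since $v\in H^1_0$, we have
$(\g v,\g(\rho v))=\int|\g v|^2\rho-\frac12\int v^2\Delta\rho$. Dropping the first
of these two terms, we obtain
\begin{equation}\label{Y}
Y'-\frac\sigma2\int_\Om v^2\Delta\rho\,dx\le\int_\Om\Gamma\rho\,dx,\qquad
\Gamma=\kappa u_t^2+\kappa'uu_t-\kappa uf(u)+\kappa hu .
\end{equation}

\begin{lemma}[Weighted estimate]\label{le:w}
Under Assumptions~\ref{A1} and \ref{A2}, every weak solution starting in a
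bounded set $B\subset\cH$ satisfies
\begin{equation}\label{west}
\sup_{[0,T]}I_r[E(y(t))]+\sup_\xi\ r^{-d}\int_{\Om_{\xi,r}}\int_0^Tv^2\,dt\,dx
\le C_{B,T}\,I_r[E(y(0))+h_*].
\end{equation}
\end{lemma}

\begin{proof}
We have $-\kappa uf(u)\le CF(u)$. In case (P) this follows from
$|uf(u)|\le CF(u)$. In case (G) it follows from $\kappa\ge0$ and $uf(u)\ge-C$.
Hence $\Gamma\le C(1+|\kappa'|)(E(y)+h_*)$. By \eqref{Y}, \eqref{Yeq} and
\eqref{super} with $K=0$,
\[
Y'+c\,r^{-d}\int_{\Om_{\xi,r}}v^2dx\le C(1+\|\g u_t\|)\,Y .
\]
Now use Gronwall's lemma and \eqref{apriori}, and take the supremum over $\xi$.
\end{proof}

Let $B$ be regular. In case (P), \eqref{west} and \eqref{Ih} show that the values
$y(t)$, $t\le T$, form a regular set. In case (G) the right-hand side of
\eqref{west} is bounded uniformly in $r$. Letting $r\to0$ and using Lebesgue's
differentiation theorem, we get $\int_0^Tv(x,t)^2dt\le C_{B,T}$ for almost every
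$x$. By \eqref{ode}, $\|u(t)\|_{L_\infty}\le C_{B,T}$. So the values form a regular
set in this case too.

We turn to the difference $z=u^1-u^2$ of two solutions. Put $Z=(z;z_t)$,
$X=H^1_0\times H^{-1}$, $|Z|_X^2=\|\g z\|^2+\|z_t\|_{-1}^2$, and
\[
\ell=c_1+\int_0^1f'(u^2+sz)\,ds\ge0,\quad
b=\|\g u^1_t\|+\|\g u^2_t\|,\quad \delta=|(\g(u^1+u^2),\g z)| .
\]
Let $\sigma_i,\phi_i$ be the coefficients along $u^i$. The embedding
$H^2\subset L_{p+1}$ used in \cite{KZ,Chu} will be replaced by the
Fefferman--Phong inequality \cite{Fef}, in the form for Riesz potentials proved by
Sawyer and Wheeden \cite{SW}. For the potential of order two it reads as follows.
If $d\ge5$ and $1<\theta\le d/4$, then for all measurable $V\ge0$ and all
$\psi\in H^2(\R^d)$,
\begin{equation}\label{FP}
\int_{\R^d}V\psi^2dx\le C_{d,\theta}\,[V]\int_{\R^d}|\Delta\psi|^2dx,\qquad
[V]^\theta=\sup_{\xi\in\R^d,\ r>0}r^{4\theta-d}\int_{|x-\xi|<r}V^\theta dx .
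\end{equation}

\begin{lemma}[Difference of solutions]\label{le:dif}
Let Assumptions~\ref{A1} and \ref{A2} hold. Let $u^1,u^2$ be weak solutions on an
interval, with values in a regular set $B'$. Then there is an absolutely
continuous function $\Psi$ such that $c|Z|_X^2\le\Psi\le C|Z|_X^2$ and
\begin{equation}\label{key}
\Psi'+\eta\Big[\|z_t\|^2+\phi_1\|\g z\|^2+\tfrac12(\ell z,z)\Big]
\le C\Big[b\|\g z\|^2+\delta\|\g z\|+\|z\|^2+\|z_t\|_{-1}^2\Big].
\end{equation}
The positive constants $c,C,\eta$ depend on the solutions only through $B'$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that for every $\eps>0$, uniformly in $t$,
\begin{equation}\label{trace}
(\ell\psi,\psi)\le\eps\|\cA\psi\|^2+C_\eps\|\psi\|^2,\quad\psi\in D(\cA).
\end{equation}
In case (G) this holds because $\ell$ is bounded. In case (P) take
$\theta=(p+1)/(p-1)$, so that $4\theta=d/m\le d$, and extend $\ell$ by zero. Since
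$\ell^\theta\le C[F(u^1)+F(u^2)]$, for $r\le1$ and all $\xi\in\R^d$ we have
\[
r^{4\theta-d}\int_{|x-\xi|<r}\ell^\theta dx\le Cr^{d/m-2}I_r[E(y^1)+E(y^2)] .
\]
As $B'$ is regular, the right-hand side is at most $\eps^\theta$ for
$r\le r_0(\eps,B')$. Because $4\theta\le d$, the restriction $V$ of $\ell$ to any
ball of radius $r_0$ then satisfies $[V]\le\eps$.

Choose finitely many $\zeta_j\in C_0^\infty(\R^d)$, each supported in such a ball,
with $\sum\zeta_j^2\le1$ everywhere and with equality on $\Om$. Extend $\psi$ to
$\R^d$ by an operator which is bounded in $H^1$ and in $H^2$. By \eqref{FP},
\[
(\ell\psi,\psi)\le C\eps\sum_j\|\Delta(\zeta_j\psi)\|_{L_2(\R^d)}^2
\le C\eps\|\cA\psi\|^2+C_\eps\|\g\psi\|^2,
\]
where $C$ does not depend on $\eps$. Since $\|\g\psi\|^2\le\|\cA\psi\|\|\psi\|$,
this proves \eqref{trace}.

\emph{Step 2.} The difference solves
\begin{equation}\label{zeq}
z_{tt}+\sigma_1\cA z_t+\phi_1\cA z+\ell z
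=c_1z-(\sigma_1-\sigma_2)\cA u^2_t-(\phi_1-\phi_2)\cA u^2,
\end{equation}
and $|\sigma_1-\sigma_2|+|\phi_1-\phi_2|\le C\delta\le C\|\g z\|$. Let
$\mathcal V=H^1_0\cap L_{p+1}$ in case (P), and $\mathcal V=H^1_0$ in case (G).
Locally in time, $z\in L_\infty(\mathcal V)$ and \eqref{zeq} holds in
$L_2(\mathcal V')$. Mollification in time therefore justifies the multiplier $z$,
which gives
\begin{multline}\label{z1}
\frac d{dt}\Big[(z,z_t)+\frac{\sigma_1}2\|\g z\|^2\Big]+\phi_1\|\g z\|^2+(\ell z,z)\\
\le\|z_t\|^2+c_1\|z\|^2+Cb\|\g z\|^2+C\delta\|\g z\| .
\end{multline}
Next we use the multiplier $P_N\cA^{-1}z_t$ and let $N\to\infty$. The term with
$\ell$ passes to the limit, since by \eqref{trace}
$|(\ell z,\psi)|\le(\ell z,z)^{1/2}(\ell\psi,\psi)^{1/2}\le C\|\cA\psi\|$. For
any $\eta,\eps>0$ we obtain, using \eqref{trace} again,
\begin{equation}\label{z2}
\frac12\frac d{dt}\|z_t\|_{-1}^2+\sigma_1\|z_t\|^2
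\le C(\|z\|+\delta)\|z_t\|+\frac\eta2(\ell z,z)
+\frac1{2\eta}\Big[\eps\|z_t\|^2+C_\eps\|z_t\|_{-1}^2\Big].
\end{equation}
Choose $\eta>0$ such that $\sigma(\|\g u_0\|^2)\ge4\eta$ on $B'$, take
$\eps=2\eta^2$, and set
\[
\Psi=\tfrac12\|z_t\|_{-1}^2+\eta\Big[(z,z_t)+\frac{\sigma_1}2\|\g z\|^2\Big].
\]
The bound $\eta|(z,z_t)|\le\frac14\|z_t\|_{-1}^2+\eta^2\|\g z\|^2$ shows that
$\Psi$ is equivalent to $|Z|_X^2$. Add $\eta$ times \eqref{z1} to \eqref{z2}, and
use $C(\|z\|+\delta)\|z_t\|\le\eta\|z_t\|^2+C'(\|z\|^2+\delta\|\g z\|)$. The
result is \eqref{key}.
\end{proof}

It follows from \eqref{key} that
\begin{equation}\label{gron}
\Psi'+\eta\|z_t\|^2+\tfrac\eta2(\ell z,z)\le C(1+b)\Psi .
\end{equation}
We have shown that \emph{all} weak solutions starting in $B$ stay in one regular
set for $t\le T$. So \eqref{gron} applies to any two of them. Gronwall's lemma and
\eqref{apriori} give \eqref{lip}.

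\subsubsection*{Proof of parts 3 and 4}

Apply \eqref{gron} to $z(t)=u(t+s)-u(t)$ with $0<s\le1$. By \eqref{apriori},
$\int_0^T\|\g z\|^2dt\le Cs^2$. On a regular set $f(u)$ is bounded in $L_1$. So
the equation gives $\|\cA^{-d}u_{tt}\|\le C$, whence $\|\cA^{-d}z_t\|\le Cs$. The
inequality $\lambda_j^{-1}\le\eps t+(\eps t)^{1-2d}\lambda_j^{-2d}$ now yields
\[
t^{2d-1}\|z_t\|_{-1}^2\le\eps t^{2d}\|z_t\|^2+C_\eps s^2 .
\]
Taking $\eps$ small, we obtain on $[0,T]$
\[
(t^{2d}\Psi)'+\tfrac\eta2t^{2d}\|z_t\|^2\le C(1+b)\,t^{2d}\Psi+C(s^2+\|\g z\|^2).
\]
Hence $t^{2d}\Psi(t)+\int_0^T\tau^{2d}\|z_t\|^2d\tau\le Cs^2$. Dividing by $s^2$
and letting $s\to0$ we get \eqref{smooth}. The bound for $\|\g u_t(t)\|$ holds for
every $t>0$, because $u_t$ is continuous in $L_2$.

For $y\in\cH$ let $D_T(y)$ be the diameter in $C([0,T];L_2)$ of the set of weak
solutions starting at $y$. By Lemma~\ref{le:comp}(a) the sets $\{D_T\ge1/n\}$ are
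closed. The set of data with a unique solution is
$\bigcap_{T,n\in\mathbb N}\{D_T<1/n\}$, and so it is a $G_\delta$. It contains
$\cH_{\rm reg}\supset C_0^\infty\times C_0^\infty$, and so it is dense. The last
assertion of part 4 also follows from Lemma~\ref{le:comp}(a).
Theorem~\ref{th:wp} is proved.\qed

\medskip
In case (P), the bound $I_r[g]\le Cr^{2-d/m}\|g\|_{L_m}$ and \eqref{Ih} show that
compact subsets of $\cH\cap(L_{d(p-1)/4}\times L_{2m})$ are regular. So
\eqref{lip} holds uniformly on them. The exponent $d(p-1)/4$ cannot be lowered
here. We show this by a rescaling modelled on the small dispersion argument of
\cite{CCT}.

\begin{proposition}\label{pr:sharp}
Let $d\ge5$, $p>p_{**}$, $\sigma=\phi=1$, $h=0$ and $f(u)=|u|^{p-1}u$. Let
$p+1\le k<d(p-1)/4$. Then there are $u^n_0\in C_0^\infty$, tending to zero in
$H^1_0\cap L_k$, and times $t_n\to0$, such that the solutions with data
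$(u_0^n;0)$ satisfy $\|u^n_t(t_n)\|_{-1}/\|\g u^n_0\|\to\infty$.
\end{proposition}

\begin{proof}
We may assume that $0\in\Om$. Fix a nonzero $\zeta\in C_0^\infty(\R^d)$ with
$\zeta\ge0$, and a number $a$ with $4/(p-1)<a<d/k$. The data
$u_0=r^{-a}\zeta(x/r)$ tend to zero in $H^1_0\cap L_k$ as $r\to0$. Put
$\omega=r^{-a(p-1)/2}$ and $\nu=(\omega r^2)^{-1}$, so that $\nu\to0$. Writing
$u(x,t)=r^{-a}U(x/r,\omega t)$, we have
\[
U_{\tau\tau}-\nu\Delta U_\tau-\nu\omega^{-1}\Delta U+|U|^{p-1}U=0,\qquad
U(0)=\zeta,\quad U_\tau(0)=0 .
\]
The energy identity bounds $U_\tau$ in $L_2(\Om/r)$ and $U$ in $L_{p+1}(\Om/r)$,
uniformly in $r$ and $\tau$. By interpolation, $U(\tau)\to\zeta$ in
$L_p(\operatorname{supp}\zeta)$ as $\tau\to0$, uniformly in $r$. So there are
$\tau_0,c>0$, independent of $r$, such that $\int|U|^{p-1}U\zeta\ge c$ on
$[0,\tau_0]$. Testing the equation with $\zeta$ gives
$\int U_\tau(\tau_0)\zeta\le-c\tau_0+C\nu$. For small $r$ it follows that
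\[
\|u_t(\tau_0/\omega)\|_{-1}\ge
\frac{|(u_t(\tau_0/\omega),\zeta(\cdot/r))|}{\|\g[\zeta(\cdot/r)]\|}
\ge c'\omega r^{d/2+1-a}=c''\nu^{-1}\|\g u_0\| .\qedhere
\]
\end{proof}

\section{Long-time dynamics}\label{s3}

\subsection{The semiflow and the main theorem}

For $B\subset\cH$ let $S(t)B$ be the set of values $y(t)$ of all weak solutions
with $y(0)\in B$. Weak solutions can be shifted and concatenated, so
$S(t+s)=S(t)S(s)$. Under Assumption~\ref{A2}, $S(t)$ restricts to a single-valued
continuous semigroup on $\cH_{\rm reg}$.

A \emph{global attractor} is a compact set $\Ac\subset\cH$ such that
$S(t)\Ac=\Ac$ for $t\ge0$ and
\[
\lim_{t\to\infty}\ \sup_{y\in S(t)B}\dist_\cH(y,\Ac)=0
\quad\mbox{for every bounded }B\subset\cH .
\]
A \emph{full trajectory} is a weak solution on $\R$. Let $\cN$ be the set of
points $(w;0)\in\cH$ such that $u\equiv w$ is a weak solution. Let
$\mathbb M_+(\cN)$ be the union of the full trajectories with
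$\dist_\cH(y(t),\cN)\to0$ as $t\to-\infty$. The fractal dimension of a compact set
is $\limsup_{\eps\to0}\ln n(\eps)/\ln(1/\eps)$, where $n(\eps)$ is the least
number of sets of diameter at most $\eps$ needed to cover it.

We impose on the stiffness the same condition as in the supercritical case of
\cite[Theorem 3.11]{Chu}.

\begin{assumption}\label{A3}
$\phi(s)>0$ for all $s\ge0$, and $s\phi(s)\to+\infty$ as $s\to+\infty$.
\end{assumption}

\begin{theorem}[Global attractor]\label{th:attr}
Let Assumptions~\ref{A1} and \ref{A3} hold.
\begin{enumerate}
\item[{\bf 1.}] Problem \eqref{main} has a global attractor $\Ac$ in the strong
topology of $\cH$, and $\Ac=\mathbb M_+(\cN)$. Every weak solution satisfies
$\dist_\cH(y(t),\cN)\to0$ as $t\to+\infty$.
\end{enumerate}
Suppose also that Assumption~\ref{A2} holds.
\begin{enumerate}
\item[{\bf 2.}] The set $\Ac$ is regular. In particular $S(t)$ is single-valued
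on $\Ac$, and in case (G) $\Ac$ is bounded in $L_\infty\times L_2$. Moreover,
$\Ac$ is bounded in $[H^2\cap H^1_0]\times H^1_0$, and the full trajectories in
$\Ac$ satisfy
\begin{equation}\label{reg}
\operatorname*{ess\,sup}_{t\in\R}\Big(\|\Delta u\|^2+\|\g u_t\|^2+\|u_{tt}\|_{-1}^2
+\int_t^{t+1}\|u_{tt}\|^2d\tau\Big)\le C_\Ac .
\end{equation}
\item[{\bf 3.}] The fractal dimension of $\Ac$ is finite in $\cH$, and also in
$[H^{1+s}\cap H^1_0]\times H^s$ for $0\le s<1$.
\end{enumerate}
\end{theorem}

\subsection{Existence of the attractor}

Assumption~\ref{A3} implies that $\Phi(s)\to+\infty$. So, by \eqref{F}, a subset
of $\cH$ is bounded if and only if $\cE$ is bounded above on it. By
\eqref{energy}, the solutions starting in a bounded set $B$ stay in a bounded set
for all $t\ge0$, and
\begin{equation}\label{dis}
\int_0^\infty\|\g u_t\|^2dt\le C_B .
\end{equation}
For $(w;0)\in\cN$, identity \eqref{virial} gives
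$\phi(\|\g w\|^2)\|\g w\|^2+(f(w)-h,w)=0$. By \eqref{F} and Assumption~\ref{A3},
$\cN$ is bounded.

Let $u$ be a weak solution on $\R_+$ and let $t_n\to+\infty$. By
Lemma~\ref{le:comp}(b), a subsequence of $y(t_n+\cdot)$ converges pointwise in
$\cH$ to a full trajectory. The energy of this trajectory is constant, so by
\eqref{energy} it is stationary. Hence $\cN\ne\emptyset$ and
$\dist_\cH(y(t),\cN)\to0$ as $t\to+\infty$. For a bounded full trajectory the same
argument applies with $t_n\to-\infty$. It shows that the trajectory tends to $\cN$
as $t\to-\infty$, and that $\cE(y(t))\le\sup_\cN\cE$ for all $t$.

Let $\Ac$ be the union of all bounded full trajectories. We have just seen that
$\Ac$ is bounded and lies in $\mathbb M_+(\cN)$. Conversely, a full trajectory
which tends to $\cN$ at $-\infty$ is bounded, by \eqref{energy}. So
$\Ac=\mathbb M_+(\cN)$. Shifting and concatenating solutions gives $S(t)\Ac=\Ac$,
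and Lemma~\ref{le:comp}(b) shows that $\Ac$ is compact.

Finally, let $u^n$ be weak solutions starting in a bounded set, and let
$t_n\to\infty$. Lemma~\ref{le:comp}(b), applied to $u^n(t_n+\cdot)$, shows that a
subsequence of $y^n(t_n)$ converges in $\cH$ to a point of $\Ac$. This proves the
attraction property, and with it part 1.

\subsection{Regularity of the attractor}

The next estimate is the dissipative form of Lemma~\ref{le:w}. It is proved for
trajectories which are not yet known to be regular.

\begin{proposition}\label{pr:w}
Let Assumptions~\ref{A1}, \ref{A2} and \ref{A3} hold. There are $C,\gamma>0$ such
that every full trajectory in $\Ac$ satisfies $\kappa\ge\gamma$ and, for all
$t\in\R$ and $0<r\le1$,
\begin{equation}\label{wattr}
I_r[E(y(t))]+\sup_\xi\ r^{-d}\int_{\Om_{\xi,r}}\int_{-\infty}^t
e^{-\gamma(t-\tau)}v^2\,d\tau\,dx\le C\,I_r[h_*].
\end{equation}
\end{proposition}

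\begin{proof}
On $\Ac$ we have $0<\kappa_*\le\kappa\le C$ and $\|v\|\le C$. By \eqref{dis} and
invariance, $\int_\R|\kappa'|^2dt\le C$. To estimate the function $\Gamma$ in
\eqref{Y} we use
\[
-\kappa uf(u)\le-\tfrac12\kappa_*F(u)+C,\qquad
|\kappa'uu_t|\le u_t^2+C|\kappa'|^2F(u),\qquad u_t^2\le2v^2+Cu^2 .
\]
Together with the last inequality in \eqref{F}, these give
\[
\Gamma\le-\tfrac14\kappa_*E(y)+C_1v^2+C|\kappa'|^2F(u)+Ch_* .
\]
Apply \eqref{super} with $K$ so large that $\sigma K/2\ge C_1$ on $\Ac$. This
absorbs the term $C_1\int v^2\rho$, at the cost of a term $C\|v\|^2$. The latter
is at most $CI_r[h_*]$, because $I_r[h_*]\ge I_1[1]>0$. By \eqref{Y} and
\eqref{Yeq}, for some $\gamma\in(0,\kappa_*]$,
\[
Y'+\gamma Y+c\,r^{-d}\int_{\Om_{\xi,r}}v^2dx\le C|\kappa'|^2Y+CI_r[h_*].
\]
Gronwall's lemma on $[s,t]$ yields
\[
Y(t)+c\,r^{-d}\int_s^te^{-\gamma(t-\tau)}\int_{\Om_{\xi,r}}v^2\,dx\,d\tau
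\le Ce^{-\gamma(t-s)}Y(s)+CI_r[h_*].
\]
For fixed $r$ the weight $\rho$ is bounded, so $Y$ is bounded on $\R$. Letting
$s\to-\infty$ we obtain \eqref{wattr}.
\end{proof}

In case (P), \eqref{wattr} and \eqref{Ih} show that $\Ac$ is regular. In case (G)
they bound $I_r[E(y)]$ on $\Ac$ uniformly in $r$. Letting $r\to0$, we also get
$\int_{-\infty}^te^{-\gamma(t-\tau)}v(x,\tau)^2d\tau\le C$ for almost every $x$.
By \eqref{ode} with $s\to-\infty$ and the Cauchy--Schwarz inequality,
\[
|u(x,t)|^2\le\Big(\int_{-\infty}^te^{-\gamma(t-\tau)}|v(x,\tau)|\,d\tau\Big)^2
\le C/\gamma .
\]
So $\Ac$ is regular in both cases. Estimate \eqref{smooth}, with $B=\Ac$, $T=2$
and initial time shifted along the trajectory, now bounds the last three terms in
\eqref{reg}.

To bound $\|\Delta u\|$ we use the resolvent, in the spirit of \cite{BS}. Put
\[
J_\eps=(1+\eps\cA)^{-1},\qquad \cA_\eps=\cA J_\eps=\eps^{-1}(1-J_\eps),\qquad
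f_1(s)=f(s)+c_1s,\qquad F_1(s)=\int_0^sf_1 .
\]
The function $F_1$ is convex and nonnegative, and $F_1(0)=0$. The operator
$J_\eps$ has a symmetric nonnegative kernel, and $J_\eps1\le1$. Jensen's inequality
therefore gives $\int F_1(J_\eps u)\le\int F_1(u)$. By convexity,
\[
\eps\,(f_1(u),\cA_\eps u)\ge\int_\Om[F_1(u)-F_1(J_\eps u)]\,dx\ge0 .
\]
Since $J_\eps$ is bounded in $H^1_0$ and in $L_{p+1}$, the function $\cA_\eps u$
belongs to the space $\mathcal V$ from the proof of Lemma~\ref{le:dif}. It is thus
an admissible multiplier in \eqref{main}. Let
\[
R_\eps=(\g u,\g\cA_\eps u)=\sum_j\frac{\lambda_j^2(u,e_j)^2}{1+\eps\lambda_j}
\ge\|\cA_\eps u\|^2,\qquad g=h+c_1u-u_{tt}.
\]
We obtain $\frac\sigma2R_\eps'+\phi R_\eps\le\|g\|R_\eps^{1/2}$, and hence
$R_\eps'+\kappa_*R_\eps\le C\|g\|^2$. For fixed $\eps$ the function $R_\eps$ is
bounded on $\R$, and $\int_t^{t+1}\|g\|^2d\tau\le C$ for all $t$. Integrating from
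$-\infty$ gives $R_\eps(t)\le C$, with $C$ independent of $\eps$. Letting
$\eps\to0$, we get $\|\cA u(t)\|^2\le C$ for all $t$. Part 2 is proved.

\subsection{Finite dimension}

\begin{proposition}[Quasi-stability]\label{pr:q}
Let Assumptions~\ref{A1}, \ref{A2} and \ref{A3} hold. There are $T>0$ and a map
$\Lambda$ from $\Ac$ into a Euclidean space, Lipschitz with respect to the norm of
$X$, such that
\begin{equation}\label{qs}
|S(T)y^1-S(T)y^2|_X\le\tfrac14|y^1-y^2|_X+|\Lambda y^1-\Lambda y^2|,\qquad
y^1,y^2\in\Ac .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{le:dif} with $B'=\Ac$. Now $\phi_1$ has a positive lower bound,
and $\delta=|(\cA(u^1+u^2),z)|\le C\|z\|$ by part 2. By Young's inequality,
\eqref{key} gives
\[
\Psi'+c\left[\|z_t\|^2+\|\g z\|^2\right]\le Cb^2\Psi+C\left[\|z\|^2+\|z_t\|_{-1}^2\right].
\]
Moreover,
\[
\|z\|^2+\|z_t\|_{-1}^2\le\lambda_{N+1}^{-1}\left[\|\g z\|^2+\|z_t\|^2\right]+C|P_NZ|_X^2 .
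\]
Fixing $N$ large, we get $\Psi'+2\gamma_1\Psi\le Cb^2\Psi+C|P_NZ|_X^2$ with some
$\gamma_1>0$. By \eqref{dis} and Gronwall's lemma,
\begin{equation}\label{sq}
|Z(T)|_X\le C_2e^{-\gamma_1T}|Z(0)|_X+C_2\max_{[0,T]}|P_NZ|_X,
\end{equation}
where $C_2$ does not depend on $T$. Fix $T$ with $C_2e^{-\gamma_1T}\le1/8$.

By \eqref{zeq} and \eqref{trace}, for $j\le N$,
\[
|(z_{tt},e_j)|\le C_N\left[\|z_t\|+\|\g z\|+(\ell z,z)^{1/2}\right].
\]
Integrating \eqref{gron}, we conclude that
$\|P_NZ\|_{H^1(0,T;X)}\le C|Z(0)|_X$. Hence
\[
|P_NZ(t)-P_NZ(s)|_X\le C|t-s|^{1/2}|Z(0)|_X,\quad s,t\in[0,T].
\]
So there are points $t_1,\dots,t_L\in[0,T]$, independent of $y^1$ and $y^2$, for
which
\[
C_2\max_{[0,T]}|P_NZ|_X\le\tfrac18|Z(0)|_X+C_2\max_{i\le L}|P_NZ(t_i)|_X .
\]
Put $\Lambda y=C_2\,(P_NS(t_i)y)_{i\le L}\in(P_NX)^L$. This map is Lipschitz by
\eqref{lip}, and \eqref{qs} follows from \eqref{sq}.
\end{proof}

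\subsubsection*{Completion of the proof of Theorem~\ref{th:attr}}

We use a standard covering argument (cf.\ \cite{CL}). The map $\Lambda$ is
Lipschitz and takes values in a finite-dimensional space. So there is an integer
$K$, independent of $\eps$, with the following property: any subset of $\Ac$ of
$X$-diameter at most $\eps$ splits into at most $K$ pieces whose images under
$\Lambda$ have diameter at most $\eps/4$. By \eqref{qs}, $S(T)$ maps each piece
onto a set of diameter at most $\eps/2$. Since $S(T)\Ac=\Ac$, induction shows that
$\Ac$ is covered by $K^n$ sets of diameter at most
$2^{-n}\operatorname{diam}_X\Ac$. Thus the fractal dimension of $\Ac$ in $X$ is at
most $\log_2K$.

H\"older maps preserve finiteness of the fractal dimension. By part 2 and
interpolation, the identity map on $\Ac$ is H\"older from $X$ into
$H^{1+s}\times H^s$ for $0\le s<1$. It remains to estimate the term
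$\|F(u^1)-F(u^2)\|_{L_1}$ in the metric of $\cH$. In case (G) it is at most
$C\|z\|$. In case (P) it is at most $C\|z\|_{L_{p+1}}$. In this case, the equation
and \eqref{reg} bound $f(u(t))$ in $H^{-1}$ for almost every $t$, and then for
every $t$ by continuity in $L_{1+1/p}$. By \eqref{lower} we have
$\ell\ge c|z|^{p-1}$. Therefore, on $\Ac$,
\[
c\|z\|_{L_{p+1}}^{p+1}\le(\ell z,z)=(f(u^1)-f(u^2),z)+c_1\|z\|^2\le C\|\g z\| .
\]
So the identity map on $\Ac$ is also H\"older from $X$ into $\cH$. This proves
part 3.\qed

\end{document}
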